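\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\diag}{\mathtt{diag}}

\title{A Short Proof that Osborne's Iteration Strictly Balances Matrices in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Osborne's iteration rescales one row-column pair of an $n\times n$ matrix at a
time, aiming to give each row the same norm as the matching column. Ostrovsky,
Rabani and Yousefi proved that, in any fixed $L_p$ norm with $p<\infty$, a
suitable order of steps brings every pair within a factor of $1+\eps$ after
$O(\eps^{-2}n^9\log(wn/\eps)\log w/\log n)$ steps. Here $w$ is the sum of the
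absolute values of the entries divided by the least non-zero one.

We give a short elementary proof, with the better bound
$O(\eps^{-1}n^2\log w)$. We use the order that Schulman and Sinclair introduced
for the $L_\infty$ norm: first only increase scaling factors, then only decrease
them. In each phase some factor never moves, and this limits how far the others
can move. We also give a shorter analysis of the original procedure of
Ostrovsky, Rabani and Yousefi, showing that it takes $O(\eps^{-2}n^8\log w)$
steps.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

\paragraph{Problem statement and motivation.}
To balance a square matrix $A$ is to find a positive diagonal matrix $D$ such
that, for every $i$, row $i$ and column $i$ of $DAD^{-1}$ have equal norms. The
transformation keeps the spectrum and tends to make it easier to compute
accurately, so eigenvalue routines commonly begin with it. If the two norms
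agree to within a factor of $1+\eps$ for every $i$, the matrix is called
strictly $\eps$-balanced.

The standard method is due to Osborne~\cite{Osborne}. Each step picks an index
$i$ and changes the $i$-th entry of $D$ so that row $i$ and column $i$ get equal
norms. This disturbs the other indices. The question is how to pick the indices
so that few steps lead to a strictly $\eps$-balanced matrix.

\paragraph{Our results.}
Ostrovsky, Rabani and Yousefi~\cite[Theorem 1]{ORY18} answered this question for
the $L_1$ norm, and hence for every finite $p$. Their rule for picking indices,
StrictBalance, needs
\[
O\left(\eps^{-2}n^{9}\log(wn/\eps)\log w/\log n\right)\ \text{steps and}\ \
O\left(\eps^{-2}n^{10}\log(wn/\eps)\log w\right)\ \text{operations}
\]
on $O(n\log w)$-bit numbers. We obtain the same conclusion from a two-line rule
that needs $O(\eps^{-1}n^2\log w)$ steps and $O(\eps^{-1}n^3\log w)$ operations
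(Theorem~\ref{thm:main}). Since the theorem in~\cite{ORY18} names a particular
procedure, we also prove it for that procedure, with $O(\eps^{-2}n^8\log w)$
steps and $O(\eps^{-2}n^9\log w)$ operations (Theorem~\ref{thm:original}). The
two proofs share only the two lemmas of Section~\ref{sec:prelim}, and neither
relies on a quoted result.

The analysis in~\cite{ORY18} is in exact arithmetic, and its word length
$O(n\log w)$ reflects the range of the entries. Both of our theorems give the
same range. For Theorem~\ref{thm:main} we account for rounding as well. This
takes $O(\log(1/\eps))$ further bits, a term that no algorithm can avoid.

\paragraph{Previous work.}
Osborne~\cite{Osborne} proved convergence in the limit in the $L_2$ norm, and
Parlett and Reinsch~\cite{parlett} extended the method to other norms. Kalantari
et al.~\cite{khachiyan} solved the $L_1$ problem in polynomial time by a
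different method, the ellipsoid algorithm. The first general bound for the
iteration itself is due to Schulman and Sinclair~\cite{schulman}. In the
$L_\infty$ norm, their randomized two-phase order achieves strict balance in
$O(n^3\log(n\varrho/\eps))$ steps, where $\varrho$ is the initial imbalance. For
finite $p$, Ostrovsky et al.~\cite{ORY17} bounded the time to reach weak
balance, in which the imbalances need only be small relative to the sum of all
entries. They also showed that $\Omega(1/\sqrt{\eps})$ steps may be needed.
Altschuler and Parrilo~\cite{AP} obtained near-linear running time for weak
balance with a random order, and Cai et al.~\cite{CAD} did so with the cyclic
order. Weak balance says nothing about an index whose row and column are very
light. For strict balance by Osborne's iteration with finite $p$, the only
earlier polynomial bound we know is that of~\cite{ORY18}.

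\paragraph{Our contribution.}
The proof in~\cite{ORY18} measures progress by the sum of the entries. Light
indices hardly affect this sum, so the algorithm works through the scales of
weight, freezing heavy indices and sometimes releasing them. We measure progress
by the entries of $D$. A step at an unbalanced index changes its entry by a
factor of at least $\sqrt{1+\eps}$, however light the index is. If all steps go
in one direction, it remains only to keep $D$ bounded, and this follows because
some index is never touched. No scales or convergence estimates are needed.

The two-phase order, and the observation that the second phase preserves what
the first achieved, are due to Schulman and
Sinclair~\cite[Proposition~4]{schulman} in the $L_\infty$ norm. Bounding prices
by way of a node with a deficit, whose price has never been raised, is a
standard device in $\eps$-relaxation and push-relabel algorithms for minimum
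cost flow~\cite{BE,GT,BPT}. Lemma~\ref{lm:range} is also
standard~\cite{khachiyan,ORY17,AP}. What we add is the observation that these
pieces suffice for strict balancing in $L_p$. The sources of the ideas used for
Theorem~\ref{thm:original} are given in Section~\ref{sec:original}.

\section{Preliminaries}\label{sec:prelim}

Signs and diagonal entries play no role in balancing, so let $A=(a_{ij})$ be a
non-negative $n\times n$ matrix with zero diagonal, where $n\ge 2$. We work in
the $L_1$ norm. The $L_p$ iteration on $A$ is the $L_1$ iteration on
$(a_{ij}^p)$, and passing to that matrix multiplies $\log w$ by at most $p$.

Let $G_A$ be the digraph on $[n]=\{1,\dots,n\}$ with an arc $(i,j)$ whenever
$a_{ij}>0$. As in~\cite{ORY18}, connected components are treated separately and
the input is balanceable; that is, we assume that $G_A$ is strongly connected.
We scale $A$ so that its least non-zero entry is $1$. Then
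$w=\sum_{ij}a_{ij}\ge n$. Throughout, $0<\eps\le 1$, and a square root counts as
one arithmetic operation.

The iteration maintains $D=\diag(d_1,\dots,d_n)$, starting from the identity.
The current matrix $B=DAD^{-1}$ has entries $b_{ij}=a_{ij}d_i/d_j$. Write
\[
r_i=\sum_j b_{ij},\qquad c_i=\sum_j b_{ji},\qquad f=\sum_i r_i=\sum_i c_i .
\]

\begin{definition}
The matrix $B$ is {\em strictly $\eps$-balanced} if $c_i\le(1+\eps)r_i$ and
$r_i\le(1+\eps)c_i$ for every $i\in[n]$.
\end{definition}

A {\em step} at $i$ multiplies $d_i$ by a factor $\lambda$ between $1$ and
$\sqrt{c_i/r_i}$, inclusive. Thus it multiplies row $i$ of $B$ by $\lambda$ and
divides column $i$ by $\lambda$. The step is {\em raising} if $\lambda>1$ and
{\em lowering} if $\lambda<1$. Osborne's {\em balancing step} is the case
$\lambda=\sqrt{c_i/r_i}$. We allow shorter steps only in order to handle
rounding.

\begin{lemma}\label{lm:range}
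No step increases $f$, and a balancing step at $i$ decreases it by
$(\sqrt{c_i}-\sqrt{r_i})^2$. After any sequence of steps, $d_i/d_j\le w^{n-1}$
for all $i,j$, and every non-zero entry of $B$ lies in $[w^{-n},w]$.
\end{lemma}

\begin{proof}
A step at $i$ changes $f$ by
$\lambda r_i+c_i/\lambda-r_i-c_i=(\lambda-1)(r_i-c_i/\lambda)\le 0$. For
$\lambda=\sqrt{c_i/r_i}$ this equals $-(\sqrt{c_i}-\sqrt{r_i})^2$. Hence every
arc $(i,j)$ satisfies $d_i/d_j\le b_{ij}\le f\le w$. Multiplying along a path
from $i$ to $j$ gives $d_i/d_j\le w^{n-1}$ for every pair. In particular, every
arc has $b_{ij}\ge d_i/d_j\ge w^{1-n}$.
\end{proof}

\begin{lemma}\label{lm:monotone}
A raising step at $i$ leaves $c_i\ge r_i$, and for $j\ne i$ it can only increase
$c_j$ and only decrease $r_j$. The same holds for a lowering step with $c$ and
$r$ interchanged.
\end{lemma}

\begin{proof}
A raising step divides $c_i/r_i$ by $\lambda^2\le c_i/r_i$. The only entry of
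column $j$ that it affects is $b_{ij}$, which is multiplied by $\lambda>1$. The
only entry of row $j$ that it affects is $b_{ji}$, which is divided by
$\lambda$. For a lowering step the inequalities are reversed.
\end{proof}

\section{Strict Balancing}\label{sec:strict}

Algorithm~\ref{alg:two} performs all its raising steps before all its lowering
steps. When several indices qualify, any one of them may be chosen.

\begin{algorithm}[ht]
\caption{TwoPhase($A$, $\eps$)}\label{alg:two}
\begin{algorithmic}[1]
\State \textbf{while} some $i$ has $c_i>(1+\eps)r_i$ \textbf{do}
       $d_i\leftarrow d_i\sqrt{c_i/r_i}$
\State \textbf{while} some $i$ has $r_i>(1+\eps)c_i$ \textbf{do}
       $d_i\leftarrow d_i\sqrt{c_i/r_i}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
TwoPhase($A$, $\eps$) ends with a strictly $\eps$-balanced matrix $B=DAD^{-1}$.
It takes at most
\[
\frac{6n(n-1)\ln w}{\ln(1+\eps)}=O\left(\eps^{-1}n^2\log w\right)
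\]
balancing steps and $O(\eps^{-1}n^3\log w)$ arithmetic operations, and the
non-zero entries of $B$ and $D$ stay in $[w^{-n},w^n]$. The same guarantee and
asymptotic bounds hold for an implementation that rounds to
$O(n\log w+\log(1/\eps))$-bit numbers.
\end{theorem}

The proof rests on the following observation.

\begin{lemma}\label{lm:anchor}
In a finite sequence of raising steps, starting from any $D$, some index is
never chosen. The same holds for a finite sequence of lowering steps.
\end{lemma}

\begin{proof}
Consider the moment before the last raising step. The index about to be raised
has $c_i>r_i$. By Lemma~\ref{lm:monotone}, every index raised earlier has
$c_j\ge r_j$. Since $\sum_j c_j=\sum_j r_j$, some index $k$ has $c_k<r_k$, and
this index is never chosen. For lowering steps, interchange $c$ and $r$.
\end{proof}

\begin{lemma}\label{lm:count}
Let $\mu>1$ and $M=w^{n-1}$. Starting from the identity, perform raising steps
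with factors at least $\mu$, followed by lowering steps with factors at most
$1/\mu$. Then every $d_i$ stays in $[1/M,M]$, and there are at most
$3n\log_\mu M$ steps.
\end{lemma}

\begin{proof}
At any time during the raising steps, some $d_k$ equals $1$ by
Lemma~\ref{lm:anchor}. So all $d_i$ lie in $[1,M]$ by Lemma~\ref{lm:range}. At
any time during the lowering steps, some $d_k$ has not been lowered and is
therefore at least $1$. So all $d_i$ are at least $1/M$. Hence each index is
raised at most $\log_\mu M$ times and lowered at most $2\log_\mu M$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in exact arithmetic]
Lemma~\ref{lm:count} with $\mu=\sqrt{1+\eps}$ bounds the number of steps and,
together with Lemma~\ref{lm:range}, the entries. When the first loop ends,
$c_i\le(1+\eps)r_i$ for all $i$. Lowering steps preserve these inequalities by
Lemma~\ref{lm:monotone}. When the second loop ends, $r_i\le(1+\eps)c_i$ for all
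$i$ as well. A step changes one row and one column, so $O(n)$ operations suffice
to update all the sums and find the next index.
\end{proof}

\paragraph{Rounding.}
It remains to prove the last sentence of the theorem. A balancing step at $i$
replaces $d_i$ by
\[
y_i=d_i\sqrt{c_i/r_i}=\sqrt{P_i/Q_i},\qquad\text{where}\quad
P_i=\sum_j a_{ji}d_j,\quad Q_i=\sum_j a_{ij}/d_j .
\]
We round so as never to overshoot $y_i$. Let $\delta\in(\eps/16,\eps/8]$ be a
power of two. In the first loop, compute $\hat y_i\in[y_i/(1+\delta),\,y_i]$ for
all $i$, set $d_i\leftarrow\hat y_i$ for one $i$ with $\hat y_i>(1+\delta)d_i$,
and repeat until there is no such $i$. In the second loop do the same with
$\hat y_i\in[y_i,\,(1+\delta)y_i]$ and the test $(1+\delta)\hat y_i<d_i$.

These assignments are steps, so Lemma~\ref{lm:count} applies with
$\mu=1+\delta$. The first loop ends with
$c_i/r_i=(y_i/d_i)^2\le(1+\delta)^4\le1+\eps$ for all $i$. The second preserves
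this, and likewise ends with $r_i/c_i\le1+\eps$.

To compute $\hat y_i$, use fixed-point numbers with $K$ bits on each side of the
point. Store the rounded terms of $P_i$ and $Q_i$ together with their exact
sums. A step changes at most one term of each sum, and we recompute that term
from $A$ and $D$. Thus a step costs $O(n)$ operations, and errors do not
accumulate. By Lemma~\ref{lm:count}, applied to the steps made so far, the sums
and their non-zero terms lie in $[w^{-n},w^n]$. As no term is negative, we obtain
$y_i$ with relative error $O(2^{-K}w^{2n})$. For a suitable
$K=O(n\log w+\log(1/\eps))$ we can therefore compute $(1-\delta/3)y_i$ and
$(1+\delta/3)y_i$ with relative error at most $\delta/10$. These serve as
$\hat y_i$ in the first and second loop, respectively.\qed

\medskip
The term $\log(1/\eps)$ is needed just to write down the answer. If $n=2$,
$a_{12}=1$ and $a_{21}=2$, then strict $\eps$-balance forces
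$|(d_1/d_2)^2-2|\le2\eps$, whereas $|(u/v)^2-2|\ge1/v^2$ for all positive
integers $u,v$.

\section{The Original Procedure}\label{sec:original}

We now turn to StrictBalance itself, which we restate in our notation. It keeps
a set $U$ of {\em active} indices, initially $[n]$. The others are {\em frozen};
they form the set $\mathcal{B}_s$ of~\cite{ORY18}. An arc is {\em live} if it
has an active endpoint. The {\em weight} of an arc $(i,j)$ is $b_{ij}$, and that
of an index $i$ is $c_i+r_i$. Put
\[
e_i=c_i-r_i,\qquad E=\sum_{i\in U}|e_i|,\qquad
F=\sum_{(i,j)\text{ live}}b_{ij},\qquad \eps'=\frac{\eps^2}{64n^4}.
\]
The procedure runs phases $s=1,2,\dots$, starting a new one as long as
$U\ne\emptyset$ and $B$ is not strictly $\eps$-balanced. Phase $s$ has two
parts.
\begin{enumerate}
\item[(a)] While $E+|\sum_{i\in U}e_i|>\eps'F$, do the following. Balance an
index $i\in U$ that maximizes $(\sqrt{c_i}-\sqrt{r_i})^2$. Then, if $s>1$,
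return to $U$ every index that was removed in phase $s-1$ and now has weight
below $\tau_s$.
\item[(b)] Set $\tau_{s+1}=F/(4n^3)$, and remove from $U$ every index of weight
at least $\tau_{s+1}$.
\end{enumerate}
The left side of the test in (a) is the $L_1$ norm of the gradient of $F$ in the
variables $\ln d_i$, with the frozen indices contracted to one node, as in the
analysis of~\cite{ORY18}.

\begin{theorem}\label{thm:original}
In exact arithmetic, StrictBalance($A$, $\eps$) ends with a strictly
$\eps$-balanced matrix. It takes $O(\eps^{-2}n^8\log w)$ balancing steps and
$O(\eps^{-2}n^9\log w)$ arithmetic operations, and the non-zero entries of $B$
stay in $[w^{-n},w]$.
\end{theorem}

We need two lemmas. The first adapts the analysis of the greedy order by
Altschuler and Parrilo~\cite{AP}.

\begin{lemma}\label{lm:stretch}
Within a phase, the number of consecutive steps with the same set $U$ is
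$O(\eps^{-2}n^6\log w)$.
\end{lemma}

\begin{proof}
Consider $T\ge1$ such steps. Let $E_t,F_t$ be the values of $E,F$ for this $U$
after $t$ of them, and put $g_t=E_t/F_t$ and $h_t=\ln(F_t/F_T)$. Let $t<T$. The
test in (a) gives $g_t>\eps'/2$. A step changes only live arcs, so by
Cauchy--Schwarz, the greedy choice and Lemma~\ref{lm:range},
\[
E_t^2\le\sum_{i\in U}(\sqrt{c_i}-\sqrt{r_i})^2\cdot
\sum_{i\in U}(\sqrt{c_i}+\sqrt{r_i})^2\le n(F_t-F_{t+1})\cdot4F_t .
\]
Hence $h_t-h_{t+1}\ge g_t^2/(4n)$, and summing gives
$h_t\ge(T-t)\eps'^2/(16n)$.

Let $z_i$ be the change in $\ln d_i$ from time $t$ to time $T$, so that $z_i=0$
outside $U$. If $U=[n]$, subtract $z_1$ from every $z_i$. In either case some
$z_k$ is $0$, so $|z_i|\le R:=2n\ln w$ by Lemma~\ref{lm:range}. By Jensen's
inequality, with $b_{ij}$ and $e_i$ taken at time $t$,
\[
-h_t=\ln\sum_{(i,j)\text{ live}}\frac{b_{ij}}{F_t}\exp(z_i-z_j)
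\ge\sum_{(i,j)\text{ live}}\frac{b_{ij}}{F_t}(z_i-z_j)
=-\sum_{i\in U}\frac{e_iz_i}{F_t}\ge-Rg_t .
\]
Thus $h_t-h_{t+1}\ge h_t^2/(4nR^2)$. So every step but the last increases
$1/h_t$ by at least $1/(4nR^2)$, which gives $t\,h_t\le4nR^2$. The two bounds on
$h_t$ yield $t(T-t)\le(8nR/\eps')^2$. Taking $t=\lfloor T/2\rfloor$, we get
$T\le16nR/\eps'+1$.
\end{proof}

The first assertion of the next lemma, with its proof, is
from~\cite[Lemma 6 and Corollary 1]{ORY18}. The second lets us follow a single
arc instead of adding up the weight that an index loses over later phases.

\begin{lemma}\label{lm:heavy}
For $s\ge2$ we have $\tau_{s+1}\le\tau_s/(4n^2)$. For $s\ge1$, an arc that is
heavier than $n\tau_{s+1}$ at the end of phase $s$ is not live in any later
phase.
\end{lemma}

\begin{proof}
When a phase $s\ge2$ begins, every active index has weight below $\tau_s$, so
$F\le|U|\tau_s$. This persists through part (a): steps do not increase $F$, and
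an index returned to $U$ adds less than $\tau_s$ to it. Hence $F\le n\tau_s$
throughout the phase, which gives the first assertion. Consequently, for any
$s\ge1$, we have $F\le n\tau_{s+1}$ in all phases after $s$. An arc keeps its
weight while it is not live, so a heavier arc would violate this bound at the
first moment it was live.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:original}]
During part (a) the set $U$ only grows, so a phase has $O(\eps^{-2}n^7\log w)$
steps by Lemma~\ref{lm:stretch}. When part (a) of phase $s$ ends, some live arc
has weight at least $F/n^2=4n\tau_{s+1}>0$. By Lemma~\ref{lm:heavy}, neither of
its endpoints is active in a later phase. So every phase is the last active
phase of some index, and there are at most $n$ phases. A step costs $O(n)$
operations, and each of the $O(n^2)$ changes of $U$ costs $O(n^2)$.
Lemma~\ref{lm:range} bounds the entries.

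For correctness, note that a balancing step at an index $k$ of a set $S$ cannot
increase $\sum_{j\in S}|e_j|$. (Similar accounting is used in~\cite{CAD}.)
Indeed, the step sets $e_k$ to $0$, and by Lemma~\ref{lm:monotone} it moves all
other $e_j$ in one direction. As $\sum_je_j=0$, they move by $|e_k|$ in total.

We may assume that the procedure stops with $U=\emptyset$. Fix an index $i$. Let
$s$ be its last active phase, let $\tau=\tau_{s+1}$, and let $S\ni i$ be the
active set at the end of part (a) of that phase. All later steps are at indices
of $S$, so in the final matrix
\[
|e_i|\le\sum_{j\in S}|e_j|\le\eps'\cdot4n^3\tau=\frac{\eps^2\tau}{16n}.
\]
The weight of $i$ is at least $\tau$ at the end of phase $s$, because $i$ is
removed from $U$. The same holds at the end of phase $s+1$, if there is one,
because $i$ is not returned to $U$. At the later of these moments, some arc at
$i$ has weight at least $\tau/(2n)$. This arc never changes again: either the
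procedure stops, or Lemma~\ref{lm:heavy} applies because
$n\tau_{s+2}\le\tau/(4n)$. So in the final matrix
$\max\{c_i,r_i\}\ge\tau/(2n)$, and therefore
$|c_i-r_i|\le(\eps^2/8)\max\{c_i,r_i\}$. The larger of $c_i,r_i$ thus exceeds
the smaller by a factor of at most $(1-\eps^2/8)^{-1}\le1+\eps$.
\end{proof}

\end{document}
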